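\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbf M}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Ma}{\mathcal M_\alpha}
\newcommand{\Ea}{\mathcal E_\alpha}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Calibrations and the min-max gap]
{A Calibration Proof of the Min-Max Gap Characterization of Minimal Foliations on the Torus}
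\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Nguyen proved that a Riemannian $n$-torus, $3\le n\le7$, is foliated by the area-minimizing hypersurfaces of a totally irrational direction exactly when the min-max width minus the stable norm tends to zero along integer classes approaching that direction. We give a short proof of this theorem. Almost optimal sweep-outs are written down explicitly by running the leaves through the cells of a coarse grid, and their mass is estimated by the divergence theorem. No interpolation theorem and no thick-thin decomposition are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

This paper concerns area-minimizing hypersurfaces on the torus $\T^n=\R^n/\Z^n$, $3\le n\le7$, with an arbitrary smooth metric $g$. Their Aubry-Mather theory was begun by Moser \cite{moser} and Bangert \cite{bangertunique} for graphs. It was carried over to the parametric setting by Caffarelli and de la Llave \cite{planelike}, Auer and Bangert \cite{auer,auerbangert}, and Chambolle, Goldman and Novaga \cite{CGN}.

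To each nonzero class $\alpha\in H_{n-1}(\T^n,\R)\cong\R^n$ this theory attaches a family $\Ma$ of area-minimizing hypersurfaces in $\R^n$, namely those with the Birkhoff property and direction $\alpha$. If $\alpha$ is \emph{totally irrational}, that is, $\alpha\cdot z\neq0$ for all $z\in\Z^n\setminus\{0\}$, then $\Ma$ is a lamination. It fills $\R^n$ for a flat metric, but it can have gaps for other metrics \cite{bangertgap}.

For twist maps, Mather \cite{mather} detected gaps through the difference in action between minimax and minimizing periodic orbits. Nguyen \cite{nguyen} found the corresponding criterion for hypersurfaces. It compares the min-max width $\omega(r)$ of an integer class $r$ with its stable norm $S(r)$; both are recalled in Section~\ref{sec:width}.

\begin{Def}
The \emph{energy barrier} of $r\in H_{n-1}(\T^n,\Z)$ is
\[
\Delta W_r:=\omega(r)-S(r)\geq0.
\]
For primitive integer classes $r_k$, we write $r_k\to\alpha$ if $r_k/S(r_k)\to\alpha/S(\alpha)$. Since $S$ is a norm, this is the same as $r_k/|r_k|\to\alpha/|\alpha|$.
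\end{Def}

Our goal is a simpler proof of the following result, which is Theorem~1.3 of \cite{nguyen}.

\begin{Th}[Nguyen]\label{main}
Let $3\le n\le7$. For a totally irrational class $\alpha\in H_{n-1}(\T^n,\R)$, the three conditions below are equivalent.
\begin{enumerate}
\item $\Delta W_{r_k}\to0$ along every sequence $r_k\to\alpha$.
\item $\Delta W_{r_k}\to0$ along some sequence $r_k\to\alpha$.
\item $\Ma$ is a foliation of $\R^n$. It is invariant under $\Z^n$ and descends to a minimal foliation of $\T^n$.
\end{enumerate}
\end{Th}

The implication $(1)\Rightarrow(2)$ is trivial, and most of the work is in $(3)\Rightarrow(1)$. There we cut $\T^n$ open along a minimizer $\Sigma$ of the class $r_k$ and obtain a long strip of volume $\Vol(\T^n)$. A grid of mesh about $1/\delta$ divides the strip into cells whose walls have total area $O(\delta)$. We fill the cells one after another, each by moving a leaf of $\Ma$ across it.

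The moving leaf is allowed to cross $\Sigma$ in any way, and we never compare the two surfaces directly. We use instead that the unit normal $\xi$ of the foliation is divergence free. The excess mass of a slice is then bounded by the failure of $\xi$ to calibrate the part being moved. The leaf contributes nothing, and the walls contribute $O(\delta)$. The part of $\Sigma$ bordering one cell contributes $o(1)$ as $k\to\infty$, because the normal of $\Sigma$ approaches $\xi$ uniformly.

\subsection{Related work}

\subsubsection{The original proof}
The only earlier proof we know is the one in \cite{nguyen}. For $(3)\Rightarrow(1)$ it splits the strip into a thick and a thin part. The thick part is covered by groups of balls, each group is recentered to produce a limiting region, and a sweep-out of that region is transplanted back by diffeomorphisms. The thin part is subdivided at two scales and crossed with a localized form of the Marques-Neves interpolation theorem \cite{willmore}. Here one grid and one inequality, Lemma~\ref{excess}, replace all of these steps. For $(2)\Rightarrow(3)$ we follow \cite[Section~7 and Appendix~B]{nguyen}, but omit the construction of nested families, which the totally irrational case does not require.

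\subsubsection{Sources of the ingredients}
We keep several ideas from \cite{nguyen}: the strip, cutting it along distant walls at a cost of twice their area, the almost minimality of level sets, and the choice of a slice that bisects a ball. They are proved below, and no result of \cite{nguyen} is assumed. Building a sweep-out on a grid positioned by averaging goes back to Guth \cite{guth}. That a minimal foliation gives a calibration is classical \cite{harveylawson}, and the Lipschitz regularity of its normal is due to Solomon \cite{solomon} and, for graphs, Moser \cite{moser}. The new point is to use the calibration of the \emph{irrational} foliation to estimate sweep-outs in the nearby \emph{integer} classes.

\subsection{Plan of the paper}
Sections~\ref{sec:width} and~\ref{sec:AM} contain the definitions and two compactness lemmas. We prove $(3)\Rightarrow(1)$ in Section~\ref{sec:necessary} and $(2)\Rightarrow(3)$ in Section~\ref{sec:sufficient}. The only input from Aubry-Mather theory is the known structure of $\Ma$, Theorem~\ref{structure}, on which \cite{nguyen} also relies. A proof of it is included in Appendix~\ref{app}.

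\section{The min-max width of an integer class}\label{sec:width}

Let $\pi:\R^n\to\T^n$ be the projection and $V=\Vol(\T^n)$. Balls, diameters, $|x|$ and $x\cdot y$ are Euclidean. Volume, area $\Hn$, mass $\M$, perimeter, normals and $\langle\cdot,\cdot\rangle$ refer to $g$. The letter $c$ denotes constants depending only on $g$. We write $\partial^*X$ and $\nu_X$ for the reduced boundary and the outer normal of a set $X$, and $\cur{f}$ for the $n$-current with density $f$. See \cite{simon} for background on currents.

The \emph{stable norm} $S(r)$ is the least mass of a real cycle in the class $r$. By Federer \cite{federer}, an integer class of codimension one contains an integral cycle of mass $S(r)$. We call such a cycle a \emph{minimizer} of $r$. As $n\le7$, it is a smooth, closed, embedded, oriented hypersurface with positive integer multiplicities.

An \emph{$r$-sweep-out} is a flat-continuous loop $\Psi(t)$, $t\in[0,1]$, of integral cycles in the class $r$ with two properties. First, it has no concentration of mass:
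\[
\lim_{\rho\to0}\,\sup_{t,p}\|\Psi(t)\|(B_\rho(p))=0.
\]
Second, its Almgren class is $[\T^n]$. This class is defined by adding the unique small fillings of the increments of $\Psi$ over a fine partition \cite{almgren}. Hence the second property says that
\begin{equation}\label{filling}
\Psi(t)=\Psi(0)+\partial\cur{q_t},\qquad q_0=0,\quad q_1=1,
\end{equation}
for an $L^1$-continuous path of integer-valued $BV$ functions $q_t$ on $\T^n$. The \emph{width} of $r$ is
\[
\omega(r)=\inf_\Psi\,\sup_t\M(\Psi(t)),
\]
where the infimum runs over all $r$-sweep-outs.

The lift to $\R^n$ of an integral cycle $T$ in the class $r$ has the form $\partial\cur{u}$, with $u\in BV_{\mathrm{loc}}(\R^n;\Z)$ unique up to adding an integer. We call $u$ a \emph{potential} of $T$. Under the identification of $H_{n-1}(\T^n,\R)$ with $\R^n$ by intersection numbers,
\begin{equation}\label{potential}
u(x+z)=u(x)-r\cdot z\qquad(z\in\Z^n).
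\end{equation}

\section{Area-minimizing hypersurfaces with the Birkhoff property}\label{sec:AM}

From now on $\alpha$ is totally irrational. The \emph{defect} of a set $E\subset\R^n$ of locally finite perimeter in a ball $B$ is
\[
d(E,B)=\sup\{\Per(E,B)-\Per(E',B):\ E\triangle E'\Subset B\}.
\]
We call $E$ \emph{minimizing} if all its defects vanish, or equivalently if the current $\partial\cur E$ is area-minimizing. We use the following standard facts \cite[Chapters~5 and~7]{simon}. A minimizing set has an open representative, which we always choose, bounded by a smooth, properly embedded minimal hypersurface. If minimizing sets converge in $L^1_{\mathrm{loc}}$, then their boundaries and outer normals converge locally smoothly. Finally, comparison with $E\setminus B_\rho(x)$ gives
\begin{equation}\label{area}
\Hn(\partial E\cap B_\rho(x))\le c\rho^{n-1}\qquad(x\in\R^n,\ \rho>0).
\end{equation}

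\begin{Def}
Let $\Ea$ be the family of minimizing sets $E\ne\varnothing,\R^n$ with the \emph{Birkhoff property}
\begin{equation}\label{birkhoff}
E\subset E+z\qquad\text{for all $z\in\Z^n$ with $\alpha\cdot z>0$},
\end{equation}
and let $\Ma=\{\partial E:E\in\Ea\}$. We say that $\Ma$ is a \emph{foliation} if every point of $\R^n$ lies on exactly one of its elements.
\end{Def}

In \cite{nguyen} the elements of $\Ma$ are also required to be connected, and to be disjoint from or equal to each of their integer translates. Both requirements are automatic by the following known theorem; see \cite[Section~4]{CGN} or Appendix~\ref{app}.

\begin{Th}\label{structure}
There is a constant $K$ for which the following hold.
\begin{enumerate}
\item[(a)] If $E\in\Ea$, then $\partial E$ is connected, and for every $x\in\partial E$,
\[
\{y:\alpha\cdot(y-x)<-K\}\subset E\subset\{y:\alpha\cdot(y-x)<K\}.
\]
\item[(b)] Two distinct members of $\Ea$ are nested and have disjoint boundaries.
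\end{enumerate}
\end{Th}

The first compactness lemma is the usual cut-and-paste argument.

\begin{Lemma}\label{compact}
Suppose that $\sup_kd(E_k,B)<\infty$ for every ball $B$. Then a subsequence of $E_k$ converges in $L^1_{\mathrm{loc}}$. If $E_k\to E$, then $d(E,B)\le\liminf_kd(E_k,B)$ for every $B$.
\end{Lemma}

\begin{proof}
For a ball $B'\Subset B$, comparison with $E_k\setminus B'$ gives $\Per(E_k,B')\le\Hn(\partial B')+d(E_k,B)$. The first claim follows from $BV$ compactness.

For the second, pass to a subsequence that realizes the lower limit and satisfies $\sum_k\Vol((E_k\triangle E)\cap B)<\infty$. Let $E\triangle E'\Subset B$. For almost every concentric ball $B'$ with $E\triangle E'\Subset B'\Subset B$, comparing $E_k$ with $(E'\cap B')\cup(E_k\setminus B')$ gives
\[
\Per(E_k,B')\le\Per(E',B')+\Hn((E_k\triangle E)\cap\partial B')+d(E_k,B),
\]
and the middle term tends to zero by the coarea formula. Lower semicontinuity of the perimeter finishes the proof.
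\end{proof}

The second lemma passes from integer classes to the direction $\alpha$. It is a version of \cite[Lemma~7.3]{nguyen}.

\begin{Lemma}\label{levels}
\leavevmode
\begin{enumerate}
\item[(a)] If $u$ is a potential of a minimizer, then every set $\{u\ge j\}$, $j\in\Z$, is minimizing.
\item[(b)] Let $r_k\to\alpha$, and let $u_k$ be potentials of integral cycles $T_k$ in the classes $r_k$ with $\M(T_k)-S(r_k)\to0$. Then a subsequence of the sets $\{u_k\ge0\}$ converges in $L^1_{\mathrm{loc}}$ to a minimizing set satisfying \eqref{birkhoff}.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u$ be a potential of any integral cycle $T$ in a class $r$, and let $E=\{u\ge j\}$. Fix a ball $B$, and let $N$ be the largest number of points of $B$ in one fiber of $\pi$. For $E\triangle E'\Subset B$, put
\[
P=\tfrac1N\,\pi_\#(\partial\cur E\llcorner B),\qquad
P'=\tfrac1N\,\pi_\#(\partial\cur{E'}\llcorner B).
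\]
By the coarea formula, the sum $\partial\cur u=\sum_i\partial\cur{\{u\ge i\}}$ involves no cancellation. Therefore $P=fT$ for a function $0\le f\le1$, and $\M(T-P)=\M(T)-\frac1N\Per(E,B)$. Since $T-P+P'$ is a real cycle in the class $r$,
\[
S(r)\le\M(T)-\tfrac1N\Per(E,B)+\tfrac1N\Per(E',B).
\]
Thus $d(E,B)\le N(\M(T)-S(r))$. This proves (a). With Lemma~\ref{compact}, it also gives a minimizing limit in (b). If $\alpha\cdot z>0$, then $r_k\cdot z>0$ for large $k$, and \eqref{potential} gives $\{u_k\ge0\}\subset\{u_k\ge0\}+z$. This inclusion passes to the limit.
\end{proof}

\section{Necessary condition for minimal foliation}\label{sec:necessary}

This section proves $(3)\Rightarrow(1)$. Assume that $\Ma$ is a foliation. For $x\in\R^n$, let $E_x$ be the member of $\Ea$ with $x\in\partial E_x$, and let $\xi(x)$ be its outer unit normal at $x$. Since $E_{x+z}=E_x+z$ for $z\in\Z^n$, the field $\xi$ descends to $\T^n$.

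Fix a sequence $r_k\to\alpha$. Choose minimizers $T_k$ of $r_k$, with supports $\Sigma_k$ and oriented unit normals $\nu_k$, and set
\[
\eta_k=\max_{\Sigma_k}\bigl(1-\langle\xi,\nu_k\rangle\bigr).
\]

\begin{Th}\label{necessary}
For every $\delta>0$ there is a constant $C_\delta$ such that
\[
\Delta W_{r_k}\le4nV\delta+C_\delta\,\eta_k
\]
for all large $k$. Moreover $\eta_k\to0$, and consequently $\Delta W_{r_k}\to0$.
\end{Th}

\subsection{The calibration}

\begin{Lemma}\label{calibration}
The map $x\mapsto E_x$ is continuous in $L^1_{\mathrm{loc}}$, the field $\xi$ is Lipschitz with $\Div\xi=0$, and $\eta_k\to0$.
\end{Lemma}

\begin{proof}
Let $x_k\to x$. By Lemma~\ref{compact}, every subsequence of $E_{x_k}$ has a further subsequence converging to a minimizing set that satisfies \eqref{birkhoff}. The boundaries converge smoothly, so the limit has $x$ on its boundary and must be $E_x$. Hence $E_x$ and $\xi(x)$ depend continuously on $x$.

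Next, let $x_k\in[0,1]^n$ lie over a point where $\eta_k$ is attained. Choose the potential $u_k$ of $T_k$ so that $x_k\in\partial\{u_k\ge0\}$. The outer normal of this set at $x_k$ is $\nu_k$. By Lemma~\ref{levels}, the preceding argument applies to the sets $\{u_k\ge0\}$. Along any subsequence with $x_k\to x$, it gives $\nu_k(x_k)\to\xi(x)$. Since also $\xi(x_k)\to\xi(x)$, we get $\eta_k\to0$.

The Lipschitz bound comes from the Harnack inequality, as in \cite{moser,solomon}. Fix a point $p$ and take affine coordinates $(y,h)\in\R^{n-1}\times\R$ centered at $p$ in which $\partial E_p$ is horizontal at $p$. By continuity of $\xi$, there is $\rho>0$ such that each point near $p$ lies on a graph $h=f(y)$, $|y|<3\rho$, contained in its leaf and with $|\nabla f|\le1$. These functions solve the minimal surface equation of $g$, so they are uniformly bounded in $C^3$ on $|y|\le2\rho$.

Two distinct graphs are disjoint. Their difference $w>0$ solves a linear, uniformly elliptic equation with coefficients uniformly bounded in $C^1$. The Schauder and Harnack inequalities \cite[Theorems~6.2 and~8.20]{GT} give $|\nabla w|\le Cw$ on $|y|\le\rho$, with $C$ independent of the two graphs. So $\xi$ is uniformly Lipschitz in the $h$-direction, as well as along the graphs, and hence it is Lipschitz near $p$.

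Wherever $\xi$ is differentiable, $\Div\xi=\Div_{\partial E_x}\xi+\langle\nabla_\xi\xi,\xi\rangle$. The first term vanishes because the leaf is minimal, and the second because $\xi$ has unit length.
\end{proof}

In the rest of the section we work with one large $k$ at a time, and write $r,T,\Sigma,\nu,\eta$ without the index.

\subsection{The excess inequality}
In the next lemma, $A$ will be the union of the cells already filled, and $Y$ the filled part of the current cell.

\begin{Lemma}\label{excess}
For disjoint sets $A,Y\subset\T^n$ of finite perimeter,
\[
\M(T+\partial\cur{A\cup Y})-S(r)
\le2\Hn(\partial^*A\setminus\Sigma)
+\int_{\partial^*Y\setminus\Sigma}\bigl(1-\langle\xi,\nu_Y\rangle\bigr)
+\eta\,\Hn(\partial^*Y\cap\Sigma).
\]
\end{Lemma}

\begin{proof}
For a set $X$ of finite perimeter, we have $\nu_X=\pm\nu$ almost everywhere on $\partial^*X\cap\Sigma$. Let $\sigma_X$ be this sign, extended by zero to the rest of $\Sigma$. If $m\ge1$ is the multiplicity of $T$, then $T\pm\partial\cur X$ has multiplicity $m\pm\sigma_X\ge0$ on $\Sigma$. Hence
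\begin{equation}\label{identity}
\M(T\pm\partial\cur X)-S(r)=\pm\int_\Sigma\sigma_X+\Hn(\partial^*X\setminus\Sigma).
\end{equation}
Let $e(X)$ denote this quantity with the plus sign. Up to null sets, $\sigma_{A\cup Y}=\sigma_A+\sigma_Y$ and $\partial^*(A\cup Y)\subset\partial^*A\cup\partial^*Y$. Therefore $e(A\cup Y)\le e(A)+e(Y)$.

The left side of \eqref{identity} is nonnegative. Taking $X=A$ and the minus sign gives $\int_\Sigma\sigma_A\le\Hn(\partial^*A\setminus\Sigma)$, so $e(A)\le2\Hn(\partial^*A\setminus\Sigma)$.

For $Y$, the divergence theorem gives $\int_{\partial^*Y}\langle\xi,\nu_Y\rangle=0$. Subtracting this from \eqref{identity}, we obtain
\[
e(Y)=\int_\Sigma\sigma_Y\bigl(1-\langle\xi,\nu\rangle\bigr)
+\int_{\partial^*Y\setminus\Sigma}\bigl(1-\langle\xi,\nu_Y\rangle\bigr).
\]
The first integral is at most $\eta\,\Hn(\partial^*Y\cap\Sigma)$.
\end{proof}

\subsection{Step 1: the grid}
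We now prove Theorem~\ref{necessary}. Fix $\delta>0$. By Kronecker's theorem, $\Z^n+\R\alpha$ is dense in $\R^n$. We can therefore choose a basis of $\R^n$ of the form
\[
m_i+b_i\,\alpha/|\alpha|,\qquad m_i\in\Z^n,\quad b_i\in\R,\quad 1\le i\le n,
\]
whose members, viewed as constant one-forms, have $g$-norm less than $\delta$ everywhere. For large $k$, the nearby vectors
\[
\theta_i=m_i+b_i\,r/|r|
\]
also form a basis with this property. For $s\in[0,1)$, consider the grid
\[
G_s=\{x\in\R^n:\ \theta_i\cdot x\in s+\Z\text{ for some }i\}.
\]
Its \emph{cells}, the components of $\R^n\setminus G_s$, are open parallelepipeds. Their diameter is less than a constant $R=R(\delta)$ independent of $k$, because the $\theta_i$ converge to a basis. Let $\Lambda=\Z^n\cap r^\perp$. For $z\in\Lambda$ we have $\theta_i\cdot z=m_i\cdot z\in\Z$. So $\Lambda$ preserves $G_s$, and it permutes the cells freely since they are bounded.

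Let $u$ be a potential of $T$. It is locally constant off $\pi^{-1}(\Sigma)$, and we define the open strip
\[
H=\{x\notin\pi^{-1}(\Sigma):\ u(x)=0\}.
\]
As $r$ is primitive, $r\cdot\Z^n=\Z$. By \eqref{potential}, each fiber of $\pi$ over $\T^n\setminus\Sigma$ thus meets $H$ in exactly one $\Lambda$-orbit. In other words, $\pi$ identifies $H/\Lambda$ with $\T^n\setminus\Sigma$. The functions $\theta_i\cdot x$ descend to maps $H/\Lambda\to\R/\Z$ with gradient less than $\delta$, and the coarea formula gives $\int_0^1\Hn(\pi(H\cap G_s))\,ds\le nV\delta$. Fix $s$ so that the set of \emph{walls} $Z=\pi(H\cap G_s)$ satisfies
\begin{equation}\label{walls}
\Hn(Z)\le nV\delta.
\end{equation}

The periodic function $u(x)+r\cdot x$ is bounded. So $H$ stays within a bounded distance of the hyperplane $r^\perp$, on which $\Lambda$ acts cocompactly. Hence only finitely many $\Lambda$-orbits of cells meet $H$. Let $Q_1,\dots,Q_J$ represent them, and put $D_j=\pi(H\cap Q_j)$. Then $\pi$ is injective on $H\cap Q_j$, and the $D_j$ are disjoint open sets with union $\T^n\setminus(\Sigma\cup Z)$. In particular, $\partial D_j\subset\Sigma\cup Z$.

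Moreover, $\partial D_j\cap\Sigma\subset\pi(\partial H\cap\overline{Q_j})$ and $\partial H\subset\partial\{u\ge0\}\cup\partial\{u\ge1\}$. Both level sets are minimizing by Lemma~\ref{levels}(a), so \eqref{area} gives
\begin{equation}\label{lids}
\Hn(\partial D_j\cap\Sigma)\le2cR^{n-1}.
\end{equation}

\subsection{Step 2: the sweep-out}
For $1\le j\le J$ and $\tau\in\R$, put
\[
A_j=D_1\cup\dots\cup D_{j-1},\qquad
Y_{j,\tau}=\pi(H\cap Q_j\cap E_{\tau\alpha}).
\]
By Lemma~\ref{calibration}, $Y_{j,\tau}$ is $L^1$-continuous in $\tau$. By Theorem~\ref{structure}(a), it passes from $\varnothing$ to $D_j$ as $\tau$ runs through a long enough compact interval. We concatenate the paths
\[
\tau\longmapsto T+\partial\cur{A_j\cup Y_{j,\tau}},\qquad j=1,\dots,J,
\]
and call the result $\Psi$. The filled set moves $L^1$-continuously from $\varnothing$ to a set of full measure. So $\Psi$ is a flat-continuous loop based at $T$ that satisfies \eqref{filling}.

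The boundary of $A_j$ lies in $\Sigma\cup Z$. The boundary of $Y=Y_{j,\tau}$ lies in the union of three sets:
\[
Z,\qquad \partial D_j\cap\Sigma,\qquad
L=\pi(H\cap Q_j\cap\partial E_{\tau\alpha}).
\]
All of them have finite area, so the slices of $\Psi$ are integral cycles. On $L$ we have $\nu_Y=\xi$, and on $Z$ we use $1-\langle\xi,\nu_Y\rangle\le2$. Lemma~\ref{excess}, \eqref{walls} and \eqref{lids} now give, for every $t$,
\[
\M(\Psi(t))-S(r)\le2\Hn(Z)+2\Hn(Z)+2cR^{n-1}\eta
\le4nV\delta+2cR^{n-1}\eta.
\]

It remains to check that mass does not concentrate. The mass measure of a slice is at most
\[
\|T\|+\Hn\llcorner(\Sigma\cup Z)+\Hn\llcorner L.
\]
The first two terms form a fixed finite measure without atoms on a compact space, so they are uniformly small on small balls. The number of lifts of a small ball that meet $Q_j$ is bounded in terms of $R$. By \eqref{area}, the third term therefore gives mass $O(\rho^{n-1})$ to a ball of radius $\rho$, uniformly in $j$, $\tau$ and the center.

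Hence $\Psi$ is an $r$-sweep-out, and the inequality of Theorem~\ref{necessary} holds with $C_\delta=2cR^{n-1}$. By Lemma~\ref{calibration}, letting $k\to\infty$ and then $\delta\to0$ gives $\Delta W_{r_k}\to0$. \qed

\section{Sufficient condition for minimal foliation}\label{sec:sufficient}

The implication $(2)\Rightarrow(3)$ completes the proof of Theorem~\ref{main}.

\begin{Th}\label{sufficient}
If $\Delta W_{r_k}\to0$ along some sequence $r_k\to\alpha$, then $\Ma$ is a $\Z^n$-invariant foliation of $\R^n$, and it descends to a minimal foliation of $\T^n$.
\end{Th}

\begin{proof}
Fix a ball $U\subset\R^n$, and choose $r_k$-sweep-outs $\Psi_k$ with $\sup_t\M(\Psi_k(t))-S(r_k)\to0$. By \eqref{filling}, the slices of $\Psi_k$ have potentials $u_{k,t}$ that are $L^1_{\mathrm{loc}}$-continuous in $t$ and satisfy $u_{k,1}=u_{k,0}+1$. Extend them to $t\in\R$ by $u_{k,t+1}=u_{k,t}+1$. Since they are integer-valued, the function
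\[
t\longmapsto\Vol(U\cap\{u_{k,t}\ge0\})
\]
is continuous. Along the integers, it tends to $0$ as $t\to-\infty$ and to $\Vol(U)$ as $t\to+\infty$. So it equals $\frac12\Vol(U)$ at some $t_k$.

By Lemma~\ref{levels}(b), a subsequence of the sets $\{u_{k,t_k}\ge0\}$ converges to a minimizing set $E$ satisfying \eqref{birkhoff}. This set contains exactly half the volume of $U$. Thus $E\in\Ea$ and $\partial E$ meets $U$.

Given $x\in\R^n$, apply this to the balls $U=B_{1/i}(x)$. By Lemma~\ref{compact} and smooth convergence, a subsequence of the resulting sets converges to a member of $\Ea$ whose boundary contains $x$. That member is unique by Theorem~\ref{structure}(b). Hence $\Ma$ is a foliation, with local charts given by the graphs in the proof of Lemma~\ref{calibration}. The definition of $\Ea$ is invariant under $\Z^n$, so the foliation descends to $\T^n$.
\end{proof}

\begin{Rem}
Theorem~\ref{main} remains true if non-primitive classes are allowed. Primitivity was not used in this section. In the other direction, adding $m-1$ copies of a minimizer of $r$ to an $r$-sweep-out shows that $\Delta W_{mr}\le\Delta W_r$ for every integer $m\ge1$.
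\end{Rem}

\appendix
\section{The lamination in a totally irrational direction}\label{app}

We prove Theorem~\ref{structure}. The arguments are not new. Part (a) uses the clean cube argument of \cite{planelike}, and part (b) follows Bangert's uniqueness argument \cite{bangertunique}; see also \cite{auer} and \cite[Section~5]{nguyen}.

\begin{proof}[Proof of Theorem~\ref{structure}(a)]
Let $W$ be a component of $E$, let $x\in\partial W$, and put $v(\rho)=\Vol(W\cap B_\rho(x))$. Removing $W\cap B_\rho(x)$ from $E$ shows that $\Per(W,B_\rho(x))\le\Hn(W\cap\partial B_\rho(x))$ for almost every $\rho$. The isoperimetric inequality then gives $v^{(n-1)/n}\le cv'$, so $v(\rho)\ge\rho^n/c$.

On the other hand, by the monotonicity formula and \eqref{area}, at most $c\rho^{n-1}$ closed unit lattice cubes meet both $B_\rho(x)$ and $\partial E$ when $\rho\ge1$. So $W$ contains a closed lattice cube $Q$ whose distance from $x$ is bounded in terms of $g$. By \eqref{birkhoff}, the cubes $Q+z$ with $\alpha\cdot z\le0$ lie in $E$. Their union is connected and contains $\{y:\alpha\cdot(y-x)<-K\}$ for some $K=K(g,\alpha)$. This half-space therefore lies in $W$. Any two such half-spaces meet, so $W=E$.

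The same argument applies to $\R^n\setminus\overline E$ and $-\alpha$. It gives the second inclusion and shows that $\R^n\setminus\partial E$ has exactly two components. Since each component of $\partial E$ separates $\R^n$, there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}(b)]
By (a) and the strong maximum principle, nested members of $\Ea$ are equal or have disjoint boundaries. Let $E,F\in\Ea$. If $E\cup F$ is minimizing, then it belongs to $\Ea$ and its boundary meets $\partial E$ or $\partial F$, so it equals $E$ or $F$. It thus suffices to show that $E\cup F$ is minimizing.

Let $B_\rho=B_\rho(0)$ and $a(\rho)=\Hn((E\setminus F)\cap\partial B_\rho)$. For almost every $\rho$ and every $X$ with $X\triangle(E\cup F)\Subset B_\rho$, minimality of $E$ and $F$ gives
\[
\Per(E,B_\rho)\le\Per(E\cap F,B_\rho)+a(\rho),\qquad
\Per(F,B_\rho)\le\Per(X,B_\rho)+a(\rho).
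\]
Together with $\Per(E\cup F,B_\rho)+\Per(E\cap F,B_\rho)\le\Per(E,B_\rho)+\Per(F,B_\rho)$, this yields
\begin{equation}\label{crossing}
d(E\cup F,B_\rho)\le2a(\rho)=O(\rho^{n-2}).
\end{equation}
The last bound holds because $E\setminus F$ lies in a slab, by (a).

As $\alpha\cdot z\downarrow0$ with $z\in\Z^n$, the sets $E+z$ and $F+z$ decrease to limits $E^+\supset E$ and $F^+\supset F$ in $\Ea$. We claim that $E^+\cup F^+$ is minimizing. Otherwise, Lemma~\ref{compact} gives a ball $B$ and $\varepsilon>0$ such that
\[
d(E\cup F,B-z)=d((E\cup F)+z,B)>\varepsilon
\qquad\text{whenever }0<\alpha\cdot z<\varepsilon.
\]
For large $\rho$, the number of such $z$ in $B_{2\rho}$ is at least a fixed multiple of $\rho^{n-1}$. To see this, apply the pigeonhole principle to the distinct values $\alpha\cdot z$, $z\in\Z^n\cap B_\rho$, and take differences. A fixed fraction of the balls $B-z$ are pairwise disjoint, and modifications in disjoint balls can be made simultaneously. So $d(E\cup F,B_{3\rho})$ is at least a fixed multiple of $\rho^{n-1}$, contrary to \eqref{crossing}.

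Hence $E^+$ and $F^+$ are nested, and by symmetry we may assume $E^+\subset F^+$. Then $E\setminus F\subset G:=F^+\setminus F$. If $\alpha\cdot z>0$, the set $F+z$ contains $G$ and misses $G+z$. So $G$ projects injectively to $\T^n$, and $E\setminus F$ has finite volume. By the coarea formula, $a(\rho)\to0$ along a sequence of radii $\rho\to\infty$ for which \eqref{crossing} holds. Since the defect increases with the ball, $E\cup F$ is minimizing.
\end{proof}

\end{document}
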